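\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[The]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[The]{Definition}
\newtheorem{Not}[The]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[The]{Remark}

\newcommand{\A}{\mathbf A}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\reg}{\mathrm{reg}}

\title[Kolchin's theorem and terminal singularities]{Kolchin's irreducibility theorem, terminal singularities and additive vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\em Abstract}. By a theorem of Kolchin, the arc space of an irreducible variety is irreducible in characteristic zero. In characteristic $p>0$ there may be further components, formed by arcs inside the singular locus. We decide whether this can happen for the singularities of the minimal model program. It cannot happen for klt varieties of dimension at most three. For every $p$ and every $n\geq p+2$ we construct a $\Q$-factorial terminal variety of dimension $n$ whose arc space has exactly two components, and we determine their intersection. In particular, four is the least dimension in which Kolchin's theorem fails for terminal, canonical or klt singularities.

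\section*{Introduction}

Let $X$ be an irreducible variety over an algebraically closed field $k$. An {\em arc} of $X$ is a morphism $\Spec L[[t]]\to X$, where $L$ is a field containing $k$. Arcs are parametrized by a scheme $X_\infty$, the projective limit of the schemes $X_N$ of $N$-jets of $X$. Those with origin at a smooth point form an irreducible open subset, whose closure is the {\em main component} of $X_\infty$. Kolchin proved that in characteristic zero there is no other component (see \cite{Kolchin}, and \cite{IK, NS1, EM} for geometric proofs). In other words, every arc drawn in the singular locus is a limit of arcs which are not. Ishii and Koll\'ar use a strong form of this fact to attach a valuation to each of the families of arcs considered by Nash (see \cite{IK}, Lemma 2.12).

The theorem is false in characteristic $p>0$. On the surface $z^p=xy^p$, every arc which is not contained in the line $y=z=0$ satisfies $x'(t)=0$, while the general arc of this line does not (see \cite{NS1, NS2, dF}). Reguera showed that the number of components remains finite \cite{Reguera}. Benito, Piltant and Reguera call the additional components {\em small}, and study by valuative methods the problem of deciding when they occur \cite{BPR}.

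The surface above is not normal, and one would like to know which conditions on the singularities restore Kolchin's theorem. In this paper we treat the conditions coming from the minimal model program:
\begin{center}
{\em Is $X_\infty$ irreducible when $X$ is klt, or at least when $X$ is terminal?}
\end{center}
We have not seen this stated as a conjecture, and we know of no earlier answer. Two known results point to a positive one.
\begin{itemize}
\item[(a)] A complex local complete intersection with canonical singularities has irreducible jet schemes, which is a stronger property (see \cite{Mustata}). The description of the discrepancies of local complete intersections by means of jets is available in every characteristic (see \cite{IR}).

\item[(b)] Every curve on a complex klt variety lifts to any resolution of singularities, by a theorem of Hacon and McKernan \cite{HM}. To exclude small components it would be enough to lift curves after a separable covering.
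\end{itemize}

We show that the answer is positive in dimension at most three (Corollary \ref{threefolds}). The main result is that it is negative in general, in every positive characteristic and even for $\Q$-factorial terminal singularities (Theorem \ref{main}). The examples exist in each dimension $n\geq p+2$, so the one in characteristic two has the least possible dimension. Their second component is detected by jets of order $13$, whatever the value of $p$. They show also that (b) fails in positive characteristic, even if separable coverings are allowed (Corollary \ref{curves}).

The construction rests on the following observation. Let $X$ be the quotient of an affine space by a vector field $\delta$ with $\delta^p=0$. Along an arc of the smooth locus of $X$, the $p$-th powers of the coordinates satisfy the system of ordinary differential equations defined by $\delta$. Such a system can have singular solutions which are not limits of general ones. In characteristic zero this is the subject of the low power theorem of Ritt and Levi (see \cite{Levi, Kolchin}). We choose
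\[
\delta=D+h\,\frac{\partial}{\partial w},
\]
where $D$ is a weighted homogeneous vector field with an isolated zero and $h$ is a monomial. The degree of $h$ exceeds that of $D$, which produces the singular solutions. The monomial $h$ is not in the image of $D$, which ensures that these solutions come from arcs of $X$. Finally, $D$ has enough quadratic terms to make $X$ terminal.

Quotients by group schemes of order $p$ are an established source of terminal singularities with unexpected properties: Totaro \cite{Totaro} and Posva \cite{Posva} obtained in this way examples which are not Cohen--Macaulay. Recently Waldron and Witaszek used a quotient by a foliation to construct an irregular smooth Fano fourfold \cite{WW}. What is specific to our examples is the term $h\,\partial/\partial w$ and its effect on the arc space.

Two questions are left open. For odd $p$ we do not know the least dimension of a terminal counterexample; it lies between $4$ and $p+2$. We do not know either whether there is a klt counterexample which is Cohen--Macaulay, or strongly $F$-regular (see Remark \ref{notCM}).

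Sections \ref{reminder} and \ref{arcs} collect what we need about quotients by vector fields and about arc spaces. The varieties are defined in Section \ref{family} and the results are stated in Section \ref{statements}. We estimate discrepancies in Section \ref{discrepancies}, and we study the differential equations of the jets in Section \ref{equations}. Section \ref{necessary} deals with arbitrary varieties and depends only on Section \ref{arcs}. The proofs are completed in Section \ref{proofs}, and Section \ref{example} makes the fourfold explicit.

\section{A reminder on discrepancies and on quotients by vector fields} \label{reminder}

From now on $k$ is algebraically closed of characteristic $p>0$. Varieties and subvarieties are integral, and differentials are taken over $k$. We write $X_\reg$ for the smooth locus of $X$.

Let $X$ be a normal variety such that $rK_X$ is Cartier for some $r\geq 1$. A {\em divisor over} $X$ is a prime divisor $E$ on a normal variety equipped with a birational morphism to $X$. We denote by $\cO_E$ the local ring at its generic point. If the $r$-canonical form $\sigma$ generates $\cO_X(rK_X)$ at the image of this point, the {\em log discrepancy} of $E$ is
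\[
A_X(E):=1+\tfrac1r \ord_E(\sigma).
\]
The variety $X$ is {\em klt} if $A_X(E)>0$ for all $E$. It is {\em canonical} (resp. {\em terminal}) if $A_X(E)\geq 1$ (resp. $A_X(E)>1$) for all exceptional $E$; see \cite{Kollar}. Smooth varieties are terminal. If $v_1,\dots,v_n$ is any system of coordinates of $\A^n$, the form $\bigwedge_i dv_i/v_i$ has at most a simple pole along $E$, hence
\begin{equation} \label{monomial}
A_{\A^n}(E)\geq \ord_E(v_1)+\dots+\ord_E(v_n).
\end{equation}

The rest of this section is a version of the canonical bundle formula of Rudakov and Shafarevich \cite{RS} and Ekedahl \cite{Ekedahl}. We include the short proofs.

\begin{Not} \label{field}
Let $F$ be the function field of a variety of dimension $n$, and let $\delta\neq0$ be a $k$-derivation of $F$ with $\delta^p=0$. The field $F_0:=\ker\delta$ contains $F^p$. As an $F_0$-linear map, $\delta$ has a kernel of dimension one and its $p$-th power vanishes, so $[F:F_0]=p$. If $\delta f\neq0$, then $1,f,\dots,f^{p-1}$ is a basis of $F$ over $F_0$, and $(\delta f)^{-1}\delta$ is the derivation $d/df$.
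\end{Not}

\begin{Lem} \label{chain}
Let $f,g\in F$ with $\delta f\neq0$, and let $\eta\in\Omega^{n-1}_{F_0}$. Then:
\begin{enumerate}
\item[(i)] $(\delta f)^p\,d(g^p)=(\delta g)^p\,d(f^p)$ in $\Omega^1_{F_0}$.
\item[(ii)] $(\delta f)\,dg\wedge\eta=(\delta g)\,df\wedge\eta$ in $\Omega^n_F$.
\end{enumerate}
\end{Lem}
{\em Proof.} Write $g=\sum_{i<p}a_if^i$ with $a_i\in F_0$, so that $\delta g/\delta f=\sum ia_if^{i-1}$. We get (i) by differentiating $g^p=\sum a_i^p(f^p)^i$ in $F_0$. The form $(\delta f)\,dg-(\delta g)\,df$ and the image of $\Omega^1_{F_0}$ lie in the annihilator of $\delta$ in $\Omega^1_F$. This subspace has dimension $n-1$, which gives (ii). \hfill $\Box$

\medskip

If $\delta f\neq 0$, then $f^p$ is not a $p$-th power in $F_0$, hence $d(f^p)\neq0$ in $\Omega^1_{F_0}$. Every element of $\Omega^n_{F_0}$ is therefore of the form $d(f^p)\wedge\eta$. Here $\eta$ is unique up to multiples of $d(f^p)$, and these vanish in $\Omega^{n-1}_F$. We obtain an $F_0$-linear map
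\begin{equation} \label{Phi}
\Phi:\Omega^n_{F_0}\longrightarrow\Omega^n_F,\qquad d(f^p)\wedge\eta\longmapsto(\delta f)^{p-1}\,df\wedge\eta .
\end{equation}
By Lemma \ref{chain} it does not depend on $f$.

\begin{Lem} \label{local}
Let $B$ be the local ring of a point on a smooth variety with function field $F$. Suppose that $\delta=c\,\partial$, where $c\in F^*$, $\partial(B)\subset B$, and $\partial f$ is a unit for some $f\in B$. Then $B_0:=B\cap F_0$ is regular, and $\Phi$ maps a generator of $\Omega^n_{B_0}$ to $c^{p-1}$ times a generator of $\Omega^n_B$.
\end{Lem}
{\em Proof.} The derivation $d/df=(\partial f)^{-1}\partial$ preserves $B$. By applying its powers to an element $\sum_{i<p}a_if^i$ of $B$, with $a_i\in F_0$, we find in turn that $a_{p-1},\dots,a_0$ belong to $B$. Thus $B\cong B_0[T]/(T^p-f^p)$ is free over $B_0$. The ring $B_0$ is finite over $B^p$, and it is regular by faithfully flat descent. So $\Omega^1_{B_0}$ and $\Omega^1_B$ are free of rank $n$, and
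\[
\Omega^1_B\cong\big(\Omega^1_{B_0}/B_0\,d(f^p)\big)\otimes_{B_0}B\ \oplus\ B\,df .
\]
It follows that $d(f^p)$ is part of a basis $d(f^p),\eta_2,\dots,\eta_n$ of $\Omega^1_{B_0}$, and that $df,\eta_2,\dots,\eta_n$ is a basis of $\Omega^1_B$. We conclude by (\ref{Phi}). \hfill $\Box$

\section{Arc spaces and their irreducible components} \label{arcs}

We refer to \cite{EM, dF} for the construction of $X_N$, of $X_\infty$ and of the truncations $j_N:X_\infty\to X_N$. The {\em origin} and the {\em generic point} of an arc are the images of the closed point and of the generic point of $\Spec L[[t]]$. We say that an arc belongs to a subset of $X_\infty$ if the corresponding point does. If $X$ is smooth, then $X_N$ and $X_\infty$ are irreducible.

\begin{Not}
If $Z$ is a subvariety of $X$, we denote by $Z_\infty^\circ$ the closure of $(Z_\reg)_\infty$ in $X_\infty$. It is irreducible, and $X^\circ_\infty$ is the main component.
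\end{Not}

The following facts are well known (see \cite{Reguera, NS2, BPR}).

\begin{Lem} \label{basic} $\,$
\begin{enumerate}
\item[(i)] An arc with generic point in $Z_\reg$ belongs to $Z^\circ_\infty$.
\item[(ii)] The space $X_\infty$ has finitely many irreducible components, and each is of the form $Z^\circ_\infty$.
\item[(iii)] A dominant morphism $g:Y\to Z$ from a smooth variety maps $Y_\infty$ into $Z^\circ_\infty$.
\end{enumerate}
\end{Lem}
{\em Proof.} If $\gamma$ is as in (i), then $\gamma(\lambda+t)$ defines a morphism $\Spec L[[\lambda]]\to X_\infty$. It sends the closed point to $\gamma$ and the generic point to an arc of $Z_\reg$. This proves (i). By (i), the space $X_\infty$ is the union of $X^\circ_\infty$ and of the arc spaces of the components of the singular locus, so (ii) follows by induction on the dimension. For (iii), note that the arcs of $g^{-1}(Z_\reg)$ are dense in $Y_\infty$. \hfill $\Box$

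\begin{definition}
A subvariety $Z\neq X$ {\em defines a small component} if $Z^\circ_\infty$ is an irreducible component of $X_\infty$.
\end{definition}

\section{A family of quotient singularities} \label{family}

\begin{Not} \label{data}
We set
\[
(m,h):=(3,\,y^2z^2)\ \mbox{ if }p=2,\qquad (m,h):=(2,\,y^3z)\ \mbox{ if }p\neq2 .
\]
Thus $p$ does not divide $m$. We grade the ring $P:=k[x_1,\dots,x_{p-1},y,z]$ by $\deg x_i=m$ and $\deg y=\deg z=1$. The monomial $h$ has degree $4>m$, and the derivation
\[
D:=\sum_{i=1}^{p-1}x_i^2\frac{\partial}{\partial x_i}+y^{m+1}\frac{\partial}{\partial y}+z^{m+1}\frac{\partial}{\partial z}
\]
is homogeneous of degree $m$. We also write $(u_1,\dots,u_{p+1}):=(x_1,\dots,x_{p-1},y,z)$, $d_j:=\deg u_j$ and $m_j:=m/d_j$. Then $Du_j=u_j^{m_j+1}$ for all $j$.
\end{Not}

\begin{Lem} \label{cocycle}
We have $D^p=0$, $D^{p-1}h=0$ and $h\notin D(P)$.
\end{Lem}
{\em Proof.} For $l\geq1$ we have
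\[
D^l(u_j^a)=a(a+m_j)\cdots(a+(l-1)m_j)\,u_j^{a+lm_j}.
\]
This vanishes for $l=p$, since $m_j$ is prime to $p$. As $D^p$ is a derivation, it is zero.

Suppose that $p=2$. Then $h$ is a square, so $Dh=0$. The part of degree $4$ of $D(P)$ is spanned by $y^4$ and $z^4$, and does not contain $h$.

Suppose that $p$ is odd. Then $D^l(y^3)=0$ for $l\geq(p-1)/2$ and $D^lz=0$ for $l\geq(p+1)/2$. Hence all terms in the Leibniz formula for $D^{p-1}(y^3z)$ vanish. The part of degree $4$ of $D(P)$ is spanned by the images of $x_i$, $y^2$, $yz$ and $z^2$. These are $x_i^2$, $2y^4$, $y^3z+yz^3$ and $2z^4$, and their span does not contain $h$. \hfill $\Box$

\begin{definition} \label{defX}
Let $n\geq p+2$. We denote by $W$ the affine $n$-space with coordinates $u_1,\dots,u_{p+1}$, $w$ and $q=(q_1,\dots,q_{n-p-2})$. We set
\[
\delta:=D+h\frac{\partial}{\partial w},\qquad R:=\{f\in k[W]\mid\delta f=0\},\qquad X^{p,n}:=\Spec R .
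\]
We denote by $\Lambda\subset W$ the linear subspace $u_1=\dots=u_{p+1}=0$, by $\Sigma$ its image in $X^{p,n}$ with the reduced structure, and by $s$ the function $w^p\in R$.
\end{definition}

The variables $q_i$ only serve to increase the dimension. By Lemma \ref{cocycle} we have $\delta^pw=D^{p-1}h=0$, hence $\delta^p=0$. We use Notation \ref{field} with $F=k(W)$. The ring $R=k[W]\cap F_0$ is normal and contains $k[W]^p$. Therefore $X^{p,n}$ is a normal variety with function field $F_0$, and $W\to X^{p,n}$ is a finite homeomorphism. The set $\Sigma$ has codimension $p+1$ and is the zero locus of $u_1^p,\dots,u_{p+1}^p$.

\begin{Lem} \label{Sigma}
The variety $X^{p,n}$ is smooth outside $\Sigma$, and $\Sigma=\Spec k[s,q]$.
\end{Lem}
{\em Proof.} At a point outside $\Lambda$ some $\delta u_j$ is a unit, so Lemma \ref{local} applies with $c=1$.

The coordinate ring of $\Sigma$ is the image of $R$ in $k[\Lambda]=k[w,q]$. It contains $s$ and the $q_i$. Give degree zero to $w$ and to the $q_i$, and let $f=\sum f_i$ be the homogeneous decomposition of an element of $R$. Its image is $f_0$. The part of degree $4$ of the equation $\delta f=0$ is
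\[
Df_{4-m}+h\,\frac{\partial f_0}{\partial w}=0 .
\]
We compare the coefficients of the monomials in $w$ and $q$. Since $h\notin D(P)$ we get $\partial f_0/\partial w=0$, that is, $f_0\in k[s,q]$. \hfill $\Box$

\section{Statement of the main results} \label{statements}

The results below are proved in Section \ref{proofs}.

\begin{The} \label{main}
Let $n\geq p+2$ and let $X=X^{p,n}$.
\begin{enumerate}
\item[(i)] The variety $X$ is $\Q$-factorial and terminal. Its singular locus is the affine space $\Sigma$.
\item[(ii)] The arc space $X_\infty$ has exactly two irreducible components, $X^\circ_\infty$ and $\Sigma_\infty$.
\item[(iii)] An arc $\gamma:\Spec L[[t]]\to\Sigma$ belongs to $X^\circ_\infty$ if and only if $s\circ\gamma\in L[[t^p]]$.
\item[(iv)] The $13$-jet of $\Sigma$ given by $s=t$, $q=0$ is not in the closure of $(X_\reg)_{13}$ in $X_{13}$.
\end{enumerate}
\end{The}

\begin{Cor} \label{curves}
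Let $X=X^{p,p+2}$, so that $\Sigma$ is a line.
\begin{enumerate}
\item[(i)] The space of arcs with origin in $\Sigma$ has an irreducible component all of whose arcs are contained in $\Sigma$.
\item[(ii)] Let $Y\to X$ be any dominant morphism from a smooth variety, for instance a resolution or a regular alteration. Then no curve of $Y$ dominates $\Sigma$ separably.
\end{enumerate}
\end{Cor}

In the opposite direction, we have the following restrictions on small components.

\begin{The} \label{positive}
Let $X$ be any variety over $k$, and suppose that $Z$ defines a small component of $X_\infty$. Then:
\begin{enumerate}
\item[(i)] $\dim Z\geq1$, and $p$ divides the multiplicity of the local ring $\cO_{X,Z}$.
\item[(ii)] $\cO_{X,Z}$ is not a rational singularity of dimension two.
\end{enumerate}
\end{The}

\begin{Cor} \label{threefolds}
The arc space of a klt variety of dimension at most three is irreducible in every characteristic. In each dimension $n\geq4$ there is a terminal variety of characteristic two with reducible arc space.
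\end{Cor}

\section{The discrepancies of the quotient} \label{discrepancies}

In this section $X=X^{p,n}$. Let $\Omega$ be the wedge product of the differentials of the coordinates of $W$. If $0\neq\omega\in\Omega^n_{F_0}$, we write $\Phi(\omega)=g\,\Omega$, where $g\in F^*$ by Lemma \ref{local}. Since $g^p\in F_0$ and $\Phi$ is $F_0$-linear,
\begin{equation} \label{sigma}
\sigma:=g^{-p}\,\omega^{\otimes p}
\end{equation}
is a rational $p$-canonical form on $X$ which does not depend on $\omega$. If $\omega$ is a local generator at a point of $X\setminus\Sigma$, then $g$ is a unit there, again by Lemma \ref{local}. As $\Sigma$ has codimension at least two, $\sigma$ generates $\cO_X(pK_X)$.

\begin{Not}
Let $E_0$ be a divisor over $X$. By normalizing in $F$ the variety which contains it, we get a unique divisor $E$ over $W$ with $\cO_{E_0}=\cO_E\cap F_0$. We put $v:=\ord_E$. The restriction of $v$ to $F_0$ is $e\cdot\ord_{E_0}$, where $e\in\{1,p\}$.
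\end{Not}

\begin{Lem} \label{formula}
There is an integer $\mu$ such that
\[
e\,A_X(E_0)=A_W(E)-(p-1)\mu\qquad\mbox{and}\qquad\mu\leq v(\delta f/f)\ \mbox{ for all }f\in F^*.
\]
\end{Lem}
{\em Proof.} Let $\varpi$ be a uniformizer of $\cO_E$, and let $a$ be the least value of $v(\delta f)$ for $f\in\cO_E$. It exists because $\Omega^1_{\cO_E}$ is finitely generated. Then $\delta=\varpi^a\partial$ satisfies the hypotheses of Lemma \ref{local} for $B=\cO_E$. Take for $\omega$ in (\ref{sigma}) a generator of $\Omega^n_{\cO_{E_0}}$. The form $g\,\Omega$ has order $(p-1)a$ along $E$, and $\Omega$ has order $A_W(E)-1$. Hence
\begin{equation} \label{order}
e\,(A_X(E_0)-1)=-v(g)=A_W(E)-1-(p-1)a .
\end{equation}
If $f=\varpi^jf_1$, with $f_1$ a unit of $\cO_E$, we have
\begin{equation} \label{logder}
\frac{\partial f}{f}=j\,\frac{\partial\varpi}{\varpi}+\frac{\partial f_1}{f_1}.
\end{equation}

Suppose that $\varpi$ divides $\partial\varpi$. Then $\partial$ induces a nonzero derivation of $k(E)$ which vanishes on $k(E_0)$. The residue field extension has thus degree $p$, and $e=1$. By (\ref{order}) and (\ref{logder}) we can take $\mu=a$.

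Otherwise $\partial\varpi$ is a unit. Then (\ref{logder}) vanishes only if $p$ divides $j$, so $e=p$. By (\ref{order}) and (\ref{logder}) we can take $\mu=a-1$. \hfill $\Box$

\begin{Pro} \label{terminal}
If the center of $E_0$ is contained in $\Sigma$, then $A_X(E_0)\geq1+1/p$.
\end{Pro}
{\em Proof.} The integers $v(x_i)$, $v(y)$ and $v(z)$ are positive, and $v$ is nonnegative on $k[W]$. Lemma \ref{formula}, applied to $f=x_i$ and to $f=y$, gives
\[
\mu\leq v(x_i)\quad(1\leq i\leq p-1),\qquad\mu\leq b:=m\,v(y).
\]
From (\ref{monomial}) we deduce
\[
e\,A_X(E_0)\geq\sum_{i=1}^{p-1}\big(v(x_i)-\mu\big)+v(y)+v(z)\geq v(y)+v(z).
\]
If $e=1$ we get $A_X(E_0)\geq2$. If $e=p$ and $p$ divides $v(y)$, we get $p\,A_X(E_0)\geq p+1$.

There remains the case in which $e=p$ and $p$ does not divide $v(y)$. Then $p$ does not divide $b$. Since $\delta(m/x_i)=-m=\delta(y^{-m})$, the function
\[
\frac{m}{x_i}-\frac1{y^m}=\frac{my^m-x_i}{x_i\,y^m}
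\]
belongs to $F_0$, so its value under $v$ is a multiple of $p$. Therefore $v(my^m-x_i)\neq v(x_i)$. This is only possible if $v(x_i)>b$, or if $v(x_i)=b$ and $v(x_i-my^m)>b$. We can thus choose $x_i'\in\{x_i,\ x_i-my^m\}$ with $v(x_i')\geq b+1$. The functions $x_1',\dots,x'_{p-1},y,z,w,q$ form a system of coordinates of $W$, and (\ref{monomial}) gives
\[
p\,A_X(E_0)\geq(p-1)(b+1)+2-(p-1)b=p+1 .
\]
\hfill $\Box$

\section{The differential equations of the jets} \label{equations}

We keep the notation $X=X^{p,n}$. If $V$ is a $k$-algebra and $\beta:\Spec V[t]/(t^{N+1})\to X$ is an $N$-jet, we denote by $U_j$ and $S$ the polynomials of degree at most $N$ which represent $u_j^p\circ\beta$ and $s\circ\beta$. We write $h(U)$ for the result of substituting $U_j$ for $u_j$ in $h$. A prime denotes the derivative with respect to $t$.

\begin{Lem} \label{ode}
If $\beta$ factors through $X\setminus\Sigma$, then
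\begin{equation} \label{system}
h(U)\,U_j'\equiv U_j^{m_j+1}\,S'\mod t^N,\qquad j=1,\dots,p+1 .
\end{equation}
\end{Lem}
{\em Proof.} Lemma \ref{chain} (i), with $f=w$ and $g=u_j$, gives
\[
h^p\,d(u_j^p)=(u_j^p)^{m_j+1}\,ds
\]
in $\Omega^1_{F_0}$. The sheaf $\Omega^1_X$ is locally free on $X\setminus\Sigma$, so the identity holds on this open set. We evaluate it on the derivation obtained by composing $\beta^*$ with $d/dt:V[t]/(t^{N+1})\to V[t]/(t^N)$. \hfill $\Box$

\medskip

The system (\ref{system}) has the solutions $U=0$, with $S$ arbitrary. The next lemma, which is of the type of the low power theorem, shows that most of them are not limits of other solutions.

\begin{Lem} \label{lowpower}
Let $V$ be a discrete valuation ring with valuation $\nu$ and maximal ideal $\mathfrak n$. Let $U_1,\dots,U_{p+1},S\in V[t]$ satisfy (\ref{system}). Suppose that all coefficients of the $U_j$ lie in $\mathfrak n$, and that $U_j(0)\neq0$ for some $j$. If the coefficient of $t^r$ in $S'$ is a unit, then $N\leq7r+12$.
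\end{Lem}
{\em Proof.} For each real number $\rho\geq0$ we have a valuation of $V[t]$ given by
\[
\nu_\rho\Big(\sum a_it^i\Big):=\min_i\,\big(\nu(a_i)+i\rho\big).
\]
It satisfies $\nu_\rho(G')\geq\nu_\rho(G)-\rho$ for all $G\in V[t]$. Consider the piecewise linear function
\[
\phi(\rho):=\min_j\ \nu_\rho(U_j)/d_j .
\]
It is positive at $\rho=0$, because the coefficients of the $U_j$ lie in $\mathfrak n$. It is bounded, because some $U_j(0)$ is nonzero. By continuity there is $\rho>0$ with
\[
\phi:=\phi(\rho)=(r+2)\rho .
\]
Fix this $\rho$, and an index $j$ such that $\nu_\rho(U_j)=d_j\phi$. Since $d_jm_j=m$ and $\nu_\rho(S')\leq r\rho$, we have
\[
\nu_\rho\big(U_j^{m_j+1}S'\big)\leq(m+d_j)\phi+r\rho .
\]
Since $h$ is a monomial of degree $4\geq m+1$, we have on the other hand
\[
\nu_\rho\big(h(U)\,U_j'\big)\geq(4+d_j)\phi-\rho\geq(m+d_j)\phi+(r+1)\rho .
\]
As $m+d_j\leq6$, the difference of the two sides of (\ref{system}) has value at most
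\[
(m+d_j)\phi+r\rho\leq(7r+12)\rho .
\]
This difference belongs to $t^NV[t]$, so its value is at least $N\rho$. \hfill $\Box$

\begin{Pro} \label{limit}
Let $\beta$ be an $N$-jet of $\Sigma$, over a field, which lies in the closure of $(X\setminus\Sigma)_N$ in $X_N$. Then the coefficient of $t^r$ in $(s\circ\beta)'$ vanishes whenever $7r+12<N$.
\end{Pro}
{\em Proof.} The closure of $(X\setminus\Sigma)_N$, with its reduced structure, is a variety, and $\beta$ is not its generic point. Its local ring at $\beta$ is dominated by a discrete valuation ring $V$ with the same field of fractions. This gives an $N$-jet of $X$ with coefficients in $V$, and polynomials $U_j,S\in V[t]$.

Over the field of fractions of $V$ the jet factors through $X\setminus\Sigma$. Hence some $U_j(0)$ is nonzero, and (\ref{system}) holds by Lemma \ref{ode}. Over the residue field of $V$ it defines the same point of $X_N$ as $\beta$. Since $\beta$ is a jet of $\Sigma$, the $U_j$ reduce to zero. If $7r+12<N$, Lemma \ref{lowpower} shows that the coefficient of $t^r$ in $S'$ reduces to zero too. \hfill $\Box$

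\section{Two criteria which exclude a small component} \label{necessary}

In this section $X$ is an arbitrary variety, $Z\neq X$ is a subvariety and $K:=k(Z)$. Both criteria produce a separable lifting of the general arc of $Z$ to a smooth variety, which is the usual way of proving Kolchin's theorem (see \cite{EM, BPR}). The first uses the relation between multiplicities and degrees of points (compare \cite{GLL}). The second uses Euler characteristics in the same role (compare \cite{ELW}).

\begin{Pro} \label{mult}
If $\dim Z=0$, or if the multiplicity of $\cO_{X,Z}$ is prime to $p$, then there is a subvariety $Z'\supsetneq Z$ with $Z^\circ_\infty\subset(Z')^\circ_\infty$.
\end{Pro}
{\em Proof.} Put $B:=\cO_{X,Z}$ and $c:=\dim B\geq1$. The field $K$ is infinite, so $B$ has a system of parameters $f_1,\dots,f_c$ whose multiplicity equals $e(B)$ (see \cite{Matsumura}, Theorem 14.14). The associativity formula of Lech \cite{Lech} reads
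\[
e(B)=\sum_{\mathfrak p}e(f_1,\dots,f_{c-1};B_{\mathfrak p})\cdot\operatorname{length}\big(B/(\mathfrak p,f_c)\big),
\]
where $\mathfrak p$ runs over the minimal primes of $(f_1,\dots,f_{c-1})$. The ring $B/\mathfrak p$ has dimension one, and
\[
\operatorname{length}\big(B/(\mathfrak p,f_c)\big)=\sum_{\mathfrak q}\,[\kappa(\mathfrak q):K]\,\ord_{\mathfrak q}(f_c),
\]
where $\mathfrak q$ runs over the maximal ideals of its normalization. Under either hypothesis we find $\mathfrak p$ and $\mathfrak q$ such that $[\kappa(\mathfrak q):K]$ is prime to $p$.

Let $Z'$ be the subvariety defined by $\mathfrak p$, and let $Y$ be the smooth locus of its normalization. The ideal $\mathfrak q$ defines a prime divisor of $Y$ which is generically \'etale over $Z$. After an extension of its coefficient field, the generic arc of $Z$ lifts to this divisor, hence to $Y$. It belongs to $(Z')^\circ_\infty$ by Lemma \ref{basic} (iii). \hfill $\Box$

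\begin{Pro} \label{euler}
Let $Y$ be a smooth variety with a proper birational morphism onto an open subset of $X$ which meets $Z$. Let $E$ be the fiber over the generic point of $Z$. If the $K$-scheme $E$ carries a coherent sheaf whose Euler characteristic is prime to $p$, then $Z^\circ_\infty\subset X^\circ_\infty$.
\end{Pro}
{\em Proof.} Let $\gamma:\Spec L[[t]]\to Z$, with $L$ algebraically closed, represent the generic point of $Z^\circ_\infty$. Its origin is the generic point of $Z$, so it embeds $K$ in $L[[t]]$. Put $M:=L((t))$.

The Grothendieck group of coherent sheaves on $E_M$ is generated by the direct images of the sheaves $\cO_T$, where $T$ runs over the normalizations of the integral closed subschemes of $E_M$. For one of them $\chi(T,\cO_T)$, computed over $M$, is prime to $p$. This number is a multiple of the degree over $M$ of the field $H^0(T,\cO_T)$. Hence this field does not contain $t^{1/p}$, and neither does the function field of $T$, because $T$ is normal. Since $M^{1/p}=M(t^{1/p})$, MacLane's criterion shows that $T$ is generically smooth over $M$. So $T$ has a point over a finite separable extension of $M$.

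Such an extension is of the form $L((\tau))$, with $t=\psi(\tau)\in\tau L[[\tau]]$ and $\psi'\neq0$. By properness the arc $\gamma(\psi(\tau))$ lifts to $Y$. Then so does the arc $\gamma(\psi(\lambda+\tau))$, which has coefficients in $L((\lambda))$. The series $\psi(\lambda+\tau)-\psi(\lambda)$ has order one in $\tau$, and we take it as a new parameter $t$. We find that $\gamma(\psi(\lambda)+t)$ lifts to $Y$, so it belongs to $X^\circ_\infty$ by Lemma \ref{basic} (iii). This arc has coefficients in $L[[\lambda]]$ and specializes to $\gamma$ at $\lambda=0$. \hfill $\Box$

\section{The proofs of the main results} \label{proofs}

{\em Proof of Theorem \ref{main}.} We begin with (iii). Let $\gamma$ be an arc of $\Sigma$ which belongs to $X^\circ_\infty$. By Lemma \ref{Sigma} the set $(X\setminus\Sigma)_\infty$ is dense in $X^\circ_\infty$. Thus $j_N(\gamma)$ lies in the closure of $(X\setminus\Sigma)_N$ for every $N$. Proposition \ref{limit} gives $(s\circ\gamma)'=0$, that is, $s\circ\gamma\in L[[t^p]]$.

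Conversely, suppose that $s\circ\gamma=\sum a_it^{pi}$. Over $L^{1/p}$ we lift $\gamma$ to an arc of $\Lambda\subset W$ by setting $w=\sum a_i^{1/p}t^i$. Then $\gamma\in X^\circ_\infty$ by Lemma \ref{basic} (iii).

By Lemma \ref{basic} (i) we have $X_\infty=X^\circ_\infty\cup\Sigma_\infty$. Both sets are closed and irreducible, and the first is not contained in the second. By Lemma \ref{Sigma} the equations $s=t$, $q=0$ define an arc of $\Sigma$, and by (iii) this arc is not in $X^\circ_\infty$. This proves (ii).

If $\Sigma$ met $X_\reg$, a dense open subset of $\Sigma_\infty$ would lie in $X^\circ_\infty$, contradicting (ii). So $\Sigma$ is the singular locus, and (iv) is the case $r=0$, $N=13$ of Proposition \ref{limit}.

Every prime divisor of $X$ is the image of a hypersurface $f=0$ of $W$, hence it is the support of the divisor of $f^p\in R$. Therefore $X$ is $\Q$-factorial. An exceptional divisor over $X$ has log discrepancy greater than one if its center meets the smooth locus. The same holds by Proposition \ref{terminal} if its center is contained in $\Sigma$. This proves (i). \hfill $\Box$

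\medskip

{\em Proof of Corollary \ref{curves}.} The component $\Sigma_\infty$ of $X_\infty$ is contained in $j_0^{-1}(\Sigma)$, so it is also a component of this set. This gives (i). For (ii), let $C\subset Y$ be a curve which dominates $\Sigma$, and take the arc which parametrizes $C$ at a smooth point. Its image lies in $\Sigma_\infty$, and in $X^\circ_\infty$ by Lemma \ref{basic} (iii). By Theorem \ref{main} (iii) the pull-back of $ds$ to $C$ vanishes generically, hence $C\to\Sigma$ is inseparable. \hfill $\Box$

\medskip

{\em Proof of Theorem \ref{positive}.} If $Z\subsetneq Z'$, the generic arc of $Z'$ is not in $Z_\infty$. So (i) follows from Proposition \ref{mult}.

Suppose that $(B,\mathfrak m):=\cO_{X,Z}$ is a rational singularity of dimension two. This means that $B$ is normal and has a resolution $Y\to\Spec B$ with $H^1(Y,\cO_Y)=0$ (see \cite{Lipman}). The functor $H^2$ vanishes on the coherent sheaves of $Y$, so $H^1$ vanishes on those which are generated by global sections. This applies to $\mathfrak m\cO_Y$ and to the structure sheaf of the closed fiber $E$. It follows that $H^0(E,\cO_E)=K$ and $\chi(E,\cO_E)=1$. The resolution extends over a neighborhood of the generic point of $Z$, and Proposition \ref{euler} shows that $Z$ does not define a small component. \hfill $\Box$

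\medskip

{\em Proof of Corollary \ref{threefolds}.} In characteristic zero the first assertion is Kolchin's theorem. Let $X$ be klt of characteristic $p$, and suppose that $Z$ defines a small component. The local rings of $X$ of dimension one are regular. Those of dimension two are rational singularities (see \cite{Kollar}, Proposition 2.28). By Theorem \ref{positive}, the subvariety $Z$ has codimension at least three and positive dimension, so $\dim X\geq4$. The first assertion now follows from Lemma \ref{basic} (ii). The second is Theorem \ref{main} for $p=2$. \hfill $\Box$

\begin{remark} \label{notCM}
The variety $X=X^{p,n}$ is not Cohen--Macaulay. At a closed point of $W\setminus\Lambda$, choose a function $f$ which vanishes there and such that $\delta f$ is a unit. Then $c:=\delta^{p-1}(f^{p-1})$ is a unit killed by $\delta$, and $g:=c^{-1}\delta^{p-2}(f^{p-1})$ satisfies $\delta g=1$. The local solutions of this equation form a torsor under $\cO_{X\setminus\Sigma}$. A global solution would extend to $W$, which is impossible because $\delta$ vanishes along $\Lambda$. Hence $H^1(X\setminus\Sigma,\cO_X)\neq0$, although $X$ is affine and $\Sigma$ has codimension at least three.
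\end{remark}

\section{An example} \label{example}

We describe the fourfold $X=X^{2,4}$. It is the quotient of $\A^4$, in characteristic two, by
\[
\delta=x^2\frac{\partial}{\partial x}+y^4\frac{\partial}{\partial y}+z^4\frac{\partial}{\partial z}+y^2z^2\frac{\partial}{\partial w}.
\]
The rational functions $w+y^2z^2/x$, $w+z^2/y$ and $w+y^2/z$ are killed by $\delta$. Besides $s=w^2$, the ring $R$ therefore contains
\[
\begin{array}{lll}
a_1=x^2, & a_2=y^2, & a_3=z^2,\\[2pt]
b_1=x^2w+xy^2z^2, \quad & b_2=y^2w+yz^2, \quad & b_3=z^2w+y^2z .
\end{array}
\]
These functions satisfy
\[
b_1^2=s\,a_1^2+a_1a_2^2a_3^2,\qquad b_2^2=s\,a_2^2+a_2a_3^2,\qquad b_3^2=s\,a_3^2+a_2^2a_3 .
\]
Each relation is a perturbation of the equation $b^2=sa^2$ of the surface mentioned in the Introduction. By differentiating them along an arc we get
\[
a_1^2\,s'=a_2^2a_3^2\,a_1',\qquad a_2^2\,s'=a_3^2\,a_2',\qquad a_3^2\,s'=a_2^2\,a_3'.
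\]
We recover (\ref{system}) after multiplying the last two equations by $a_2^2$ and $a_3^2$ respectively. On the surface $b^2=sa^2$ the derivative $s'$ vanishes on the whole main component. Here it does not, since $ds\neq0$ on $X$. It is forced to vanish only in the limit, when the arc falls into the line $\Sigma$.

Let $E$ be the exceptional divisor of the blowing up of $\Lambda$. With the notation of Lemma \ref{formula} we have $A_W(E)=3$, $\mu=1$ and $e=1$, so $A_X(E_0)=2$.

\end{document}
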